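\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}

\title{On the structure of groups with $D$-finite cogrowth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for all finitely generated groups having a $D$-finite cogrowth series: the amenable radical is locally virtually nilpotent, of bounded growth degree, and the quotient by it is $C^*$-simple. For amenable groups this is the theorem of Bell and Mishna. The main step is a gap theorem for random walks. If the quotient of a group by its amenable radical is not $C^*$-simple, then the probability of return after $2n$ steps is at most $C\rho^{2n}\exp(-cn^{1/5})$, where $\rho$ is the spectral radius.
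\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in group theory is that a simple description of the words representing the identity forces a group to have a simple structure. The model is the theorem of Muller and Schupp \cite{MS}, by which the groups with context-free word problem are the virtually free groups. One can ask how much of this survives when the words are only counted. Let $G$ be a group with a finite symmetric generating set $S$, and let ${\rm CL}(n;G,S)$ be the number of words of length $n$ over $S$ that represent the identity. The \emph{cogrowth series} is
\[
F(z)=\sum_{n\ge 0}{\rm CL}(n;G,S)z^n .
\]
The number $p_n={\rm CL}(n;G,S)/|S|^n$ is the probability that the simple random walk is back at its starting point at time $n$, and $\rho=\limsup p_n^{1/n}$ is the \emph{spectral radius}.

The series $F$ is rational exactly when $G$ is finite \cite{Kou}, and it is algebraic when $G$ is virtually free. The next class is that of \emph{$D$-finite} series, the solutions of linear differential equations with polynomial coefficients. Cogrowth series are $D$-finite for groups that are virtually a direct product of a free group and a free abelian group \cite{Bis}; see \cite{ERJW,AER} for explicit families. In the other direction, Bell and Mishna \cite{BM} proved the conjecture of Garrabrant and Pak \cite{GP} that an amenable group with a $D$-finite cogrowth series is virtually nilpotent. Outside the amenable world there are negative examples, such as a generating set for a product of two free groups \cite{GP}, but we know of no general restriction on the group.

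Our main result is such a restriction. The \emph{amenable radical} $\Rad(G)$ is the largest amenable normal subgroup of $G$. A group is \emph{$C^*$-simple} if its reduced $C^*$-algebra is simple; the trivial group is included. By a theorem of Kennedy \cite{Ken}, this is a purely group-theoretic condition: there is no amenable subgroup all of whose conjugates meet one fixed finite set of non-identity elements. A $C^*$-simple group has trivial amenable radical, and Le Boudec \cite{LB} showed that the converse is false.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group whose cogrowth series is $D$-finite for some finite symmetric generating set. Then:
\begin{enumerate}
\item there is an integer $D$ such that every finitely generated subgroup of $\Rad(G)$ is virtually nilpotent, with growth of degree at most $D$;
\item the group $G/\Rad(G)$ is $C^*$-simple.
\end{enumerate}
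If $G$ is moreover virtually torsion-free, then $\Rad(G)$ is virtually nilpotent.
\end{theorem}

The case $G=\Rad(G)$ is the theorem of Bell and Mishna. The only consequence of $D$-finiteness that we use is that, for some $\kappa\ge0$,
\begin{equation}\label{eq:poly}
p_{2n}\ge \rho^{2n}n^{-\kappa}\qquad\text{for infinitely many } n,
\end{equation}
and one can take $D=\lfloor 2\kappa\rfloor$. The conclusions thus hold whenever the walk obeys a local limit theorem of the form $p_{2n}\sim C\rho^{2n}n^{-\alpha}$. In this form the theorem extends to arbitrary spectral radius the result of Gromov and Varopoulos that a polynomial lower bound on $p_{2n}$ forces virtual nilpotence. The deeper assertion is (2), for which we prove much more.

\begin{theorem}\label{thm:gap}
Let $G$ be a group with a finite symmetric generating set $S$. If $G/\Rad(G)$ is not $C^*$-simple, then there are constants $C,c>0$ such that
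\[
p_{2n}\le C\rho^{2n}\exp(-cn^{1/5})\qquad\text{for all } n\ge1.
\]
\end{theorem}

These results give many non-amenable groups for which no choice of generators leads to a $D$-finite series.

\begin{corollary}\label{cor:ex}
The cogrowth series of a finitely generated group $G$ is not $D$-finite, for any finite symmetric generating set, in each of the following cases:
\begin{enumerate}
\item $G$ is a restricted wreath product $A\wr B$, with $A$ nontrivial and amenable and $B$ infinite;
\item $G=\Phi/[N,N]$, where $N$ is a nontrivial normal subgroup of infinite index in a free group $\Phi$ of finite rank;
\item $G$ has trivial amenable radical and is not $C^*$-simple, as is the case for the finitely generated groups of tree automorphisms in \cite{LB}.
\end{enumerate}
\end{corollary}

The result closest to Theorem \ref{thm:gap} is the recent theorem of Barnett, Gondek and Kalantar \cite{BGK} that a group with the rapid decay property and trivial amenable radical is $C^*$-simple. This answered a question from \cite{AGKP}, and it was strengthened to selflessness by Amrutam, Chen and Wasilewski \cite{ACW}. Rapid decay bounds the operator norm of every function supported in a ball. Applied to the distribution of the walk it gives $\rho^n\le C n^s\sqrt{p_{2n}}$ (compare \cite{CPS}), so Theorem \ref{thm:gap} contains the theorem of \cite{BGK}. We need the inequality only for this one sequence of functions, and can afford a stretched exponential loss. Our hypothesis is strictly weaker even at the polynomial level: in \S\ref{sec:conc} we give a group that satisfies \eqref{eq:poly} and contains an amenable subgroup of exponential growth, which rapid decay forbids. Relations between the spectral radius and invariant or uniformly recurrent subgroups were studied in \cite{AGV,Fra}; our concern is the subexponential correction to it.

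Here is the idea of the proof of Theorem \ref{thm:gap}. Let $H$ be a point stabilizer in the Furstenberg boundary. It is amenable, and this implies that the heat kernel is almost invariant along the cosets of $H$. If $p_{2n}/\rho^{2n}$ is not small, then the restriction of the heat kernel to a typical coset also has small entropy. We show that if the boundary action is not topologically free, then every approximate ground state of the walk supplies nontrivial elements fixing any prescribed set of boundary points, as long as that set is not too large. Prescribing the points one at a time yields many independent approximate symmetries, each of which contributes a definite amount of entropy. A conditioning argument arranges that they are all symmetries of the same distribution.

In \S\ref{sec:back} we collect facts about boundaries and heat kernels. In \S\ref{sec:amen} we treat amenable subgroups and bound the return probability in terms of the radical. The main work is in \S\ref{sec:heart}, where Theorem \ref{thm:gap} is proved. Theorem \ref{thm:main} and Corollary \ref{cor:ex} are deduced in \S\ref{sec:proof}, and \S\ref{sec:conc} contains an example and some questions.

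\section{Boundaries and heat kernels}\label{sec:back}

We write $1$ for the identity of $G$ and $|g|$ for word length with respect to $S$. A \emph{boundary} of a group is a compact Hausdorff space $X$ on which it acts minimally and strongly proximally. Equivalently, the weak-$*$ closure of the orbit of any Radon probability measure on $X$ contains every point mass. Each group $Q$ has a universal boundary $\partial_FQ$, the Furstenberg boundary. We use three facts about it \cite{Fur,KK,BKKO}:
\begin{itemize}
\item the point stabilizers are amenable;
\item the kernel of the action is $\Rad(Q)$;
\item $Q$ is $C^*$-simple if and only if no element other than $1$ fixes a nonempty open subset of $\partial_FQ$ pointwise.
\end{itemize}

All functions below are real valued. Define an operator on $\ell^2(G)$ by
\[
Tf(x)=\frac1{\rho|S|}\sum_{s\in S}f(xs).
\]
It is self-adjoint, and it has norm one by \cite{Kes}. The numbers $q_n=p_n/\rho^n=\langle T^n\delta_1,\delta_1\rangle$ are the moments of a probability measure on $[-1,1]$, so $0\le q_{2n+1}\le q_{2n}$ and $q_{2n+2}\le q_{2n}$. Put $\Delta=1-T$, and call $\En(f)=\langle\Delta f,f\rangle\ge0$ the \emph{energy} of $f$. For $t>0$ the \emph{heat kernel} is
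\[
h_t=e^{-t\Delta}\delta_1=e^{-t}\sum_{j\ge0}\frac{t^j}{j!}T^j\delta_1 .
\]
It is strictly positive and summable, and it satisfies $h_t(g^{-1})=h_t(g)$ and $h_s*h_t=h_{s+t}$. We have $e^{-t\Delta}f(x)=\sum_gh_t(g)f(xg)$ and $\|h_t\|^2=h_{2t}(1)\le1$. Set
\[
f_t=h_t/\|h_t\|,\qquad M(t)=-\log h_{2t}(1)\ge 0 .
\]
We write $\Ent$ for the Shannon entropy of a probability distribution or of a discrete random variable, and $I(\cdot\,;\cdot)$ for mutual information.

\begin{lemma}\label{lem:heat}
The following hold.
\begin{enumerate}
\item $q_{2n}\le4e^{-M(n/4)}$ for $n\ge1$.
\item $\En(f_t)\le M(t)/(2t)$.
\item If $L=M(t)+1\le t$, then $\Ent(f_t^2)\le C\sqrt{tL}$, where $C$ depends only on $|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $h_{n/2}(1)=\EE q_N$, where $N$ is a Poisson variable of mean $n/2$. It is even with probability at least $1/2$, and exceeds $2n$ with probability at most $1/4$. Hence $h_{n/2}(1)\ge q_{2n}/4$.

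(2) By the spectral theorem, $u(t)=\log h_t(1)$ is convex, and $u(0)=0$. Therefore $\En(f_t)=-u'(2t)\le -u(2t)/(2t)$.

(3) We use the method of Davies \cite{Dav}. Let $\theta=\sqrt{L/t}\le1$, let $\psi(x)=\theta\min(|x|,N)$ for an integer $N$, and put $v_r=e^{\psi}h_r\ge0$. Symmetrizing over $(x,s)\mapsto(xs,s^{-1})$ gives
\[
\frac12\frac{d}{dr}\|v_r\|^2=-\|v_r\|^2+\frac1{\rho|S|}\sum_{x,s}\cosh\bigl(\psi(x)-\psi(xs)\bigr)v_r(x)v_r(xs)\le(\cosh\theta-1)\|v_r\|^2 .
\]
Since $\cosh\theta-1\le\theta^2$, integrating and letting $N\to\infty$ yields
\[
\sum_xf_t(x)^2e^{2\theta|x|}\le e^{2t\theta^2+M(t)}\le e^{3L}.
\]
By Jensen's inequality, $\sum_x f_t(x)^2|x|\le\frac32\sqrt{tL}$. As $\sum_x(2|S|)^{-|x|}\le2$, Gibbs' inequality gives $\Ent(f_t^2)\le\log2+\frac32\log(2|S|)\sqrt{tL}$.
\end{proof}

\section{Return probabilities and amenable subgroups}\label{sec:amen}

Let $H$ be an amenable subgroup of $G$. The formula for $T$ also defines a self-adjoint operator $\bar T$ on $\ell^2(H\backslash G)$. The representation of $G$ on this space is weakly contained in the regular representation \cite[Appendices F and G]{BHV}, and so $\|\bar T\|\le1$. For $f\in\ell^2(G)$ and a coset $U\in H\backslash G$, let $\|f\|_U$ be the $\ell^2$ norm of the restriction of $f$ to $U$. For $g\in G$ put
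\[
d_f(U,g)=\|f\|_U\|f\|_{Ug}-\sum_{x\in U}f(x)f(xg),
\]
which is nonnegative by the Cauchy--Schwarz inequality. Finally, let
\[
K=2/\min\{h_1(g):g\in S\cup\{1\}\}.
\]
This constant does not depend on $H$.

\begin{lemma}\label{lem:coset}
Let $H\le G$ be amenable and let $f\in\ell^2(G)$.
\begin{enumerate}
\item $\displaystyle\frac1{\rho|S|}\sum_{U}\sum_{s\in S}d_f(U,s)\le\En(f)$.
\item If $R\ge1$ is an integer and $|g|\le R$, then $\displaystyle\sum_{x:\ xgx^{-1}\in H}|f(x)-f(xg)|^2\le K^R\En(f)$.
\item $\displaystyle\sum_U\Bigl(\sum_{x\in U}h_t(x)\Bigr)^2\le1$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\bar f\in\ell^2(H\backslash G)$ by $\bar f(U)=\|f\|_U$, so that $\|\bar f\|=\|f\|$. The left side of (1) equals $\langle\bar T\bar f,\bar f\rangle-\langle Tf,f\rangle$, which is at most $\En(f)$.

The operator $e^{-R(1-\bar T)}$ is a contraction, so in the same way
\[
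\sum_U\sum_{g\in G}h_R(g)d_f(U,g)\le\|f\|^2-\langle e^{-R\Delta}f,f\rangle\le R\,\En(f).
\]
The condition $xgx^{-1}\in H$ says that $U=Hx$ satisfies $Ug=U$. For such a coset we have $d_f(U,g)=\frac12\sum_{x\in U}|f(x)-f(xg)|^2$. The left side of (2) is therefore at most $2R\,\En(f)/h_R(g)$. Writing $g$ as a product of $R$ elements of $S\cup\{1\}$ shows that $h_R(g)\ge(2/K)^R$. Since $2R\le 2^R$, this proves (2).

The function $U\mapsto\sum_{x\in U}h_t(x)$ is $e^{-t(1-\bar T)}\delta_H$, which gives (3).
\end{proof}

For a normal subgroup the sum in (2) runs over all of $G$. This leads at once to a version, at the spectral radius, of the classical bound for return probabilities in terms of volume growth (see \cite{CS}).

\begin{proposition}\label{prop:rad}
Let $\Sigma$ be a nonempty subset of $\Rad(G)$ whose elements have length at most $R$, where $R\ge1$ is an integer. Then for all integers $m,n\ge1$,
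\[
q_{2n}\le\frac8{|\Sigma^m|}+4\exp\Bigl(-\frac n{2m^2K^R}\Bigr).
\]
\end{proposition}

\begin{proof}
Take $H=\Rad(G)$, $t=n/4$, $f=f_t$ and $M=M(t)$. By Lemma \ref{lem:coset}(2), the triangle inequality and Lemma \ref{lem:heat}(2), each $g\in\Sigma^m$ satisfies
\[
\|f-f(\cdot\,g)\|^2\le m^2K^R\En(f)\le 2m^2K^RM/n .
\]
If the right side exceeds $1$, then $e^{-M}\le\exp(-n/(2m^2K^R))$. Otherwise $e^{M}h_{2t}(g)=\langle f,f(\cdot\,g)\rangle\ge1/2$ for all $g\in\Sigma^m$. Lemma \ref{lem:coset}(3) gives $\sum_{g\in H}h_{2t}(g)\le1$, so in this case $e^{-M}\le2/|\Sigma^m|$. Now apply Lemma \ref{lem:heat}(1).
\end{proof}

\section{Return probabilities and the Furstenberg boundary}\label{sec:heart}

Throughout this section we assume that $Q=G/\Rad(G)$ is not $C^*$-simple, and we let $G$ act on $X=\partial_FQ$. This is a boundary of $G$. Each stabilizer $G_\zeta$ is an extension of amenable groups, hence amenable. Since $\Rad(Q)$ is trivial, every element outside $\Rad(G)$ moves some point. By assumption, one of these elements fixes a nonempty open set pointwise.

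We begin with a dichotomy for subsets of $X$. Its proof uses the familiar device of conjugating an amenable subgroup towards a boundary stabilizer, as in \cite{BKKO,Ken}.

\begin{lemma}\label{lem:dich}
There are finite sets $E\subseteq G\setminus\Rad(G)$ and $B\subseteq G$, with $1\in B=B^{-1}$, having the following property. If $Z\subseteq X$ and no element of $E$ fixes $Z$ pointwise, then the elements of $B$ that fix at least one point of $Z$ generate a non-amenable group.
\end{lemma}

\begin{proof}
By minimality and compactness, finitely many translates of any nonempty open set cover $X$. So there is a finite symmetric set $B_0\ni1$ such that every point of $X$ is fixed by an element of $B_0\setminus\Rad(G)$. Choose $\eta\in X$ with $|B_0\cap G_\eta|$ as small as possible, and choose $a\in(B_0\cap G_\eta)\setminus\Rad(G)$. Let $O$ be an open neighbourhood of $\eta$ with $gO\cap O=\emptyset$ for all $g\in B_0\setminus G_\eta$.

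As $X$ is a boundary, each probability measure $\beta$ on $X$ satisfies $\beta(yO)>1/2$ for some $y\in G$. For fixed $y$ this is a weak-$*$ open condition on $\beta$. By compactness, $y$ can always be taken from one finite set $P$. Put
\[
E=\{yay^{-1}:y\in P\},\qquad B=\bigcup_{y\in P}yB_0y^{-1}.
\]

Suppose that the elements of $B$ fixing a point of $Z$ generate an amenable group $\Gamma$. Then $\Gamma$ preserves a probability measure $\beta$, and we pick $y\in P$ with $\beta(yO)>1/2$. Let $\zeta\in Z$ and $g\in B_0\cap G_{y^{-1}\zeta}$. Then $ygy^{-1}\in\Gamma$, so $\beta(ygO)=\beta(yO)>1/2$. Thus $gO$ meets $O$, and $g\in G_\eta$. This shows that $B_0\cap G_{y^{-1}\zeta}\subseteq B_0\cap G_\eta$, and the choice of $\eta$ forces equality. In particular $a$ fixes $y^{-1}\zeta$. Hence $yay^{-1}\in E$ fixes every $\zeta\in Z$.
\end{proof}

Fix $E$ and $B$ from now on. A function of small energy is almost invariant along the cosets of each $G_\zeta$, but it cannot be almost invariant under a non-amenable group. This is the source of the next inequality, in which it is essential that the dependence on $Z$ is only through $|Z|$.

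\begin{proposition}\label{prop:hardy}
There is a constant $C_0$ with the following property. For a finite nonempty set $Z\subseteq X$, let $A(Z)$ be the set of $x\in G$ such that no element of $xEx^{-1}$ fixes $Z$ pointwise. Then every unit vector $f\in\ell^2(G)$ satisfies
\[
\sum_{x\in A(Z)}f(x)^2\le\frac12+C_0|Z|\,\En(f).
\]
\end{proposition}

\begin{proof}
For a symmetric set $\Pi\subseteq B$ that generates a non-amenable group, the averaging operator $P_\Pi f(x)=|\Pi|^{-1}\sum_{g\in\Pi}f(xg)$ has norm less than one, by Kesten's criterion \cite{Kes}. Choose $\ell\ge1$ so that $\|P_\Pi\|^{2\ell}\le2^{-|B|-2}$ for all such $\Pi$. Define
\[
\Theta(x)=\sum_{\zeta\in Z}\ \sum_{\substack{g\in B^{2\ell}\\ xgx^{-1}\in G_\zeta}}|f(x)-f(xg)|^2 .
\]
Let $R\ge1$ bound the lengths of the elements of $B^{2\ell}$. Applying Lemma \ref{lem:coset}(2) to each $G_\zeta$ gives
\begin{equation}\label{eq:theta}
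\sum_{x\in G}\Theta(x)\le|Z|\,|B^{2\ell}|\,K^R\,\En(f).
\end{equation}

Let $x\in A(Z)$, and let $\Pi(x)$ be the symmetric set of those $g\in B$ for which $xgx^{-1}$ fixes a point of $Z$. It generates a non-amenable group, by Lemma \ref{lem:dich} applied to $x^{-1}Z$. Take $g_1,\dots,g_\ell\in\Pi(x)$ and put $y_i=g_{i+1}\cdots g_\ell$, with $y_\ell=1$. Then $xy_{i-1}=(xy_i)g_i'$, where $g_i'=y_i^{-1}g_iy_i\in B^{2\ell}$. Moreover $(xy_i)g_i'(xy_i)^{-1}=xg_ix^{-1}$ fixes a point of $Z$. Therefore $|f(xy_{i-1})-f(xy_i)|^2\le\Theta(xy_i)$, and telescoping gives
\[
|f(x)-f(xg_1\cdots g_\ell)|^2\le\ell^2\sum_{y\in B^\ell}\Theta(xy).
\]
On averaging over $g_1,\dots,g_\ell$ we obtain
\[
f(x)^2\le2\bigl(P_{\Pi(x)}^\ell f\bigr)(x)^2+2\ell^2\sum_{y\in B^\ell}\Theta(xy).
\]
Now sum over $x\in A(Z)$. There are at most $2^{|B|}$ possibilities for $\Pi(x)$, so the first term contributes at most $1/2$. The second is bounded by \eqref{eq:theta}.
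\end{proof}

Fix a point $\xi\in X$ and put $H=G_\xi$. For $w\in\ell^2(H)$ and $b\in H$ write $w^b(k)=w(kb)$. The next lemma converts approximate symmetries into entropy. The error allowed for each symmetry does not depend on how many there are.

\begin{lemma}\label{lem:ent}
Let $w\in\ell^2(H)$ be a nonnegative unit vector, let $b_1,\dots,b_m\in H$, and let $\eta_1,\dots,\eta_m\in X$. Suppose that, for each $i$, the element $b_i$ fixes $\eta_1,\dots,\eta_{i-1}$, moves $\eta_i$, and satisfies $\|w-w^{b_i}\|\le1/2$. Then $\Ent(w^2)\ge m\log(6/5)$.
\end{lemma}

\begin{proof}
Let $\bk$ be a random element of $H$ with law $w^2$, and put $V_i=\bk\eta_i$. By the chain rule it is enough to show that $\Ent(V_i\mid V_1,\dots,V_{i-1})\ge\log(6/5)$ for each $i$.

For each value of $(V_1,\dots,V_{i-1})$ that has positive probability, choose a most likely conditional value $v(V_1,\dots,V_{i-1})$ of $V_i$. Let $\Omega$ be the set of $k\in H$ for which $v(k\eta_1,\dots,k\eta_{i-1})$ is defined and equals $k\eta_i$, and let $p=\PP(\bk\in\Omega)$. Entropy is at least minus the logarithm of the largest atom, so by Jensen's inequality the conditional entropy is at least $-\log p$.

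Replacing $k$ by $kb_i$ preserves $k\eta_j$ for $j<i$ and changes $k\eta_i$. Hence $\Omega b_i$ is disjoint from $\Omega$. The restrictions of $w$ and $w^{b_i}$ to $\Omega$ therefore have norms $\sqrt p$ and at most $\sqrt{1-p}$, respectively. It follows that $\sqrt p-\sqrt{1-p}\le1/2$, and so $p<5/6$.
\end{proof}

We would like to take for $w$ the restriction of the heat kernel to a coset $Hx$. The difficulty is that Proposition \ref{prop:hardy} finds each symmetry at a different $x$, where the restriction is different. We overcome this by revealing independent samples from the restriction until it is almost determined. This is the pinning argument of \cite{Mon,RT}; independent samples are also used, for another purpose, in \cite{ACW}. The point here is that each sample costs very little energy.

\begin{proposition}\label{prop:pin}
There is a constant $C_1$ with the following property. Suppose that $L=M(t)+1\le t$. Then there are nonnegative unit vectors $\varphi\in\ell^2(G)$ and $w\in\ell^2(H)$ such that
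\[
\En(\varphi)\le C_1L^{3/2}t^{-1/2},\qquad\Ent(w^2)\le4L,\qquad\sum_{x\in G}\varphi(x)^2\Psi_w(x)\le\frac1{32}+\frac{C_1L}t .
\]
Here $\Psi_w(x)$ is the maximum of $\|w-w^b\|^2$ over $b\in H\cap xEx^{-1}$, and is zero if this set is empty.
\end{proposition}

\begin{proof}
In this proof, implied constants are independent of $t$. Write $f=f_t$. For $x\in G$ define a positive unit vector $W_x\in\ell^2(H)$ by
\[
W_x(k)=f(kx)/\|f\|_{Hx}.
\]
Let $\bx$ be a random element of $G$ with law $f^2$. Given $\bx$, let $\bk_1,\bk_2,\dots$ be independent elements of $H$ with law $W_{\bx}^2$. Put $\sigma=1/1024$ and $J=\lfloor\Ent(\bx)/\sigma\rfloor+1$. By Lemma \ref{lem:heat}(3) we have $J=O(\sqrt{tL})$. The chain rule gives
\[
\sum_{j=0}^{J-1}I(\bx;\bk_{j+1}\mid\bk_1,\dots,\bk_j)=I(\bx;\bk_1,\dots,\bk_J)\le\Ent(\bx).
\]
We may therefore fix $j<J$ such that $Y=(\bk_1,\dots,\bk_j)$ satisfies
\begin{equation}\label{eq:info}
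I(\bx;\bk_{j+1}\mid Y)\le\sigma .
\end{equation}
For $y\in H^j$ define unit vectors by
\[
\varphi_y(x)=\PP(\bx=x\mid Y=y)^{1/2},\qquad w_y(k)=\PP(\bk_{j+1}=k\mid Y=y)^{1/2}.
\]
We estimate the three quantities in the statement on average over $Y$.

\emph{Energy.} For $y=(y_1,\dots,y_j)$ we have $\PP(Y=y)^{1/2}\varphi_y(x)=f(x)\prod_iW_x(y_i)$. Consequently
\[
\EE\langle T\varphi_Y,\varphi_Y\rangle=\frac1{\rho|S|}\sum_{x,s}f(x)f(xs)\langle W_x,W_{xs}\rangle^j .
\]
For $x$ in a coset $U$, the inner product $\langle W_x,W_{xs}\rangle$ equals $1-d_f(U,s)/(\|f\|_U\|f\|_{Us})$ and lies in $[0,1]$. Using $1-\alpha^j\le j(1-\alpha)$ and the Cauchy--Schwarz inequality, we get
\[
\sum_{x\in U}f(x)f(xs)\bigl(1-\langle W_x,W_{xs}\rangle^j\bigr)\le j\,d_f(U,s).
\]
Lemmas \ref{lem:coset}(1) and \ref{lem:heat}(2) now give
\begin{equation}\label{eq:a}
\EE\,\En(\varphi_Y)\le(j+1)\En(f)\le JL/(2t)=O(L^{3/2}t^{-1/2}).
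\end{equation}

\emph{Entropy.} By Jensen's inequality, $\Ent(W_x^2)\le\log\|W_x\|_1^2$. By Lemma \ref{lem:coset}(3),
\[
\EE\|W_{\bx}\|_1^2=\sum_U\Bigl(\sum_{x\in U}f(x)\Bigr)^2\le\|h_t\|^{-2}=e^{M(t)}.
\]
Hence $\Ent(\bk_{j+1}\mid\bx,Y)=\EE\Ent(W_{\bx}^2)\le M(t)$. Together with \eqref{eq:info}, this gives
\begin{equation}\label{eq:b}
\EE\Ent(w_Y^2)=\Ent(\bk_{j+1}\mid\bx,Y)+I(\bx;\bk_{j+1}\mid Y)\le L .
\end{equation}

\emph{Invariance.} The left side of \eqref{eq:info} is the expected relative entropy of $W_{\bx}^2$ with respect to $w_Y^2$. The relative entropy of one distribution with respect to another is at least the squared $\ell^2$ distance between their square roots. Thus $\EE\|W_{\bx}-w_Y\|^2\le\sigma$.

If $a\in E$ and $b=xax^{-1}\in H$, then $W_{xa}=W_x^b$. For every $w\in\ell^2(H)$ it follows that $\|w-w^b\|\le2\|w-W_x\|+\|W_x-W_{xa}\|$, and so
\[
\Psi_w(x)\le8\|w-W_x\|^2+2\sum_{a\in E:\ xax^{-1}\in H}\|W_x-W_{xa}\|^2 .
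\]
For each $a\in E$, summing coset by coset and using Lemmas \ref{lem:coset}(2) and \ref{lem:heat}(2) shows that
\[
\sum_{x:\ xax^{-1}\in H}f(x)^2\|W_x-W_{xa}\|^2=\sum_{x:\ xax^{-1}\in H}|f(x)-f(xa)|^2=O(L/t).
\]
We conclude that
\begin{equation}\label{eq:c}
\EE\sum_x\varphi_Y(x)^2\Psi_{w_Y}(x)=\EE\,\Psi_{w_Y}(\bx)\le8\sigma+O(L/t).
\end{equation}

By Markov's inequality, each of the nonnegative random variables in \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} exceeds four times the bound on its mean with probability at most $1/4$. So there is a value $y$ for which none of them does. Take $\varphi=\varphi_y$ and $w=w_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Choose $c\in(0,1]$ so small that $23\,C_0C_1c^{5/2}\le1/4$ and $C_1c<1/32$. We claim that $M(t)+1>ct^{1/5}$ for all $t\ge1$. By Lemma \ref{lem:heat}(1), this implies the theorem.

Suppose instead that $L=M(t)+1\le ct^{1/5}$ for some $t\ge1$. Then $L\le ct\le t$, and we let $\varphi$ and $w$ be as in Proposition \ref{prop:pin}. Put $m=\lceil22L\rceil\le23L$. The choice of $c$ gives
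\[
C_0m\,\En(\varphi)\le\frac14,\qquad\sum_x\varphi(x)^2\Psi_w(x)<\frac1{16}.
\]
The second inequality shows that the set $\{x:\Psi_w(x)>1/4\}$ has $\varphi^2$-measure less than $1/4$.

We construct $b_i$ and $\eta_i$ for $i=1,\dots,m$ in turn. Given $\eta_1,\dots,\eta_{i-1}$, let $Z=\{\xi,\eta_1,\dots,\eta_{i-1}\}$, so that $|Z|\le m$. By Proposition \ref{prop:hardy}, the set $A(Z)$ has $\varphi^2$-measure at most $3/4$. Hence there is $x\notin A(Z)$ with $\Psi_w(x)\le1/4$. Let $b_i\in xEx^{-1}$ fix $Z$ pointwise. Since $\xi\in Z$, we have $b_i\in H$, and so $\|w-w^{b_i}\|\le1/2$. Since $b_i\notin\Rad(G)$, it moves some point of $X$, which we call $\eta_i$.

Lemma \ref{lem:ent} now gives $\Ent(w^2)\ge22L\log(6/5)>4L$, contrary to Proposition \ref{prop:pin}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We quote two results. The first is the criterion of Bell and Mishna \cite[Corollary 3.3]{BM}, which rests on the theory of $G$-functions: if a $D$-finite power series has nonnegative integer coefficients and radius of convergence $r\in(0,\infty)$, then one of its derivatives is unbounded on $[0,r)$. The second is the form of Gromov's theorem due to van den Dries and Wilkie \cite{DW}: a finitely generated group is virtually nilpotent if its growth function $V$ is bounded by a fixed polynomial at infinitely many integers. In that case $V(m)\asymp m^d$ for an integer $d$, the degree of growth, which is at least the Hirsch length \cite{Bass}.

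\begin{proof}[Proof of Theorem \ref{thm:main}]
The cogrowth series has radius of convergence $r=1/(\rho|S|)$, and on $[0,r)$ we have $0\le F^{(j)}(z)\le r^{-j}\sum_nn^jq_n$. If \eqref{eq:poly} failed for every $\kappa$, then all these sums would converge, because $q_{2n+1}\le q_{2n}$. So $D$-finiteness implies \eqref{eq:poly} for some $\kappa$. Assertion (2) follows from Theorem \ref{thm:gap}.

For (1), let $\Sigma\ni1$ be a finite symmetric generating set of a subgroup $\Gamma\le\Rad(G)$. Apply Proposition \ref{prop:rad} with $m=\lfloor\sqrt n/\log n\rfloor$. The exponential term is then $o(n^{-\kappa})$, so $|\Sigma^m|\le16n^\kappa=m^{2\kappa+o(1)}$ for infinitely many $n$. Hence $\Gamma$ is virtually nilpotent, with growth of degree at most $D=\lfloor2\kappa\rfloor$.

Finally, suppose that $G$ is virtually torsion-free, and let $N$ be a torsion-free subgroup of finite index in $\Rad(G)$. A finitely generated subgroup $\Gamma\le N$ has a nilpotent normal subgroup $\Gamma_1$ of finite index, of Hirsch length at most $D$. The upper central factors of $\Gamma_1$ are free abelian, of total rank at most $D$, and $\Gamma/\Gamma_1$ acts on their direct sum. By Minkowski's bound for finite groups of integer matrices, the kernel $\Gamma_0\le\Gamma$ of this action has index at most some $J$ depending only on $D$. The $D$-th term of the upper central series of $\Gamma_0$ contains $\Gamma_1$, so it has finite index. By Baer's theorem \cite[14.5.1]{Rob}, the term $\gamma_{D+1}(\Gamma_0)$ of the lower central series is finite, and hence trivial.

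Thus every finitely generated subgroup of $N$ has a homomorphism to ${\rm Sym}(J)$ whose kernel is nilpotent of class at most $D$. Write $N$ as an increasing union of such subgroups, and pass to a subsequence along which the homomorphisms converge pointwise. The kernel of the limit has finite index in $N$ and is nilpotent of class at most $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Case (3) is immediate. In case (2), the group $N$ is free of infinite rank, so $\Rad(G)$ contains $\Z^j$ for every $j$, and Theorem \ref{thm:main}(1) applies.

In case (1), both $A$ and $B$ are finitely generated, and $\Rad(G)$ contains $\bigoplus_BA$. If $A$ is infinite, then $A^j$ has growth at least of order $m^j$, and Theorem \ref{thm:main}(1) applies again. It also applies if $B$ is virtually cyclic, since $G$ is then amenable of exponential growth.

Suppose that $B$ is not virtually cyclic. By the results quoted above, its growth function satisfies $V(r)/r\to\infty$. Fix $a\ne1$ in $A$, and let $\Sigma$ consist of $1$ and the conjugates of $a$ by the ball of radius $r$ in $B$. These elements have length $O(r)$. For $m=V(r)=e^{O(r)}$ we have $|\Sigma^m|\ge2^m$. Proposition \ref{prop:rad} gives a constant $C$ such that
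\[
q_{2n}\le8\cdot2^{-V(r)}+4\exp(-ne^{-Cr})\qquad(n,r\ge1).
\]
Taking $r=\lfloor\log n/(2C)\rfloor$ shows that \eqref{eq:poly} fails for every $\kappa$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

It is tempting to expect that \eqref{eq:poly} makes the radical finitely generated. This is false, so the word ``locally'' cannot be removed from our description by an argument of this kind alone. The following example builds on Cartwright's random walks on free products \cite{Car}, for which a long loop stays close to one free factor.

Let $\Gamma=\Z^d*\langle\tau\rangle$ with $\tau$ of infinite order, and let $\nu\colon\Gamma\to\Z$ be the exponent sum of $\tau$. Let $N=\bigoplus_{i\in\Z}\Z/2\Z$, with basis $(a_i)$, and let $\Gamma$ act on $N$ by shifting indices by $\nu$. Put $G=N\rtimes\Gamma$. Then $\Rad(G)=N$, and $G$ contains the lamplighter group $N\rtimes\langle\tau\rangle$. Let $S$ consist of $a_0$, $\tau^{\pm1}$, and the standard generators of $\Z^d$ with their inverses.

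\begin{proposition}
If $d$ is sufficiently large, then this pair $(G,S)$ satisfies $q_{2n}\ge cn^{-d-2}$ for some $c>0$ and all $n\ge1$.
\end{proposition}

\begin{proof}
Let $g$ be the Green function of the simple random walk on $\Z^d$, and put $\phi=g/g(0)$. By Parseval's identity, $\|g\|_2^2$ is the mean of $(1-d^{-1}\sum_i\cos\theta_i)^{-2}$ over the torus. This is finite for $d=5$. Writing the average of $d$ cosines as a mean of averages of five, we see from Jensen's inequality that it is bounded for $d\ge5$. Hence $g(0)$ and $\|\phi\|_2$ are bounded too. Define $\lambda\in(0,1)$ by $\lambda^{-1}-\lambda=2d/g(0)$. Then $\lambda\to0$ as $d\to\infty$.

Let $H=N\times\Z^d$. Each coset in $H\backslash G$ is uniquely of the form $U=H\tau^{k_1}v_1\cdots\tau^{k_j}v_j$, where $j\ge0$, the $k_i$ are nonzero, the $v_i$ lie in $\Z^d$, and $v_i\ne0$ for $i<j$. Set $\psi(U)=\prod_i\lambda^{|k_i|}\phi(v_i)$. The sum of $\phi$ over the neighbours of $v$ is $2d\phi(v)$ if $v\ne0$, and $2d(1-1/g(0))$ if $v=0$. Considering the cases $j=0$, $v_j\ne0$ and $v_j=0$, we find that
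\[
\frac1{|S|}\sum_{s\in S}\psi(Us)=\rho_0\psi(U),\qquad\rho_0=\frac{2d+2\lambda+1}{2d+3}.
\]
In particular $p_n\le\rho_0^n$, so $\rho\le\rho_0$. For large $d$ we also have
\[
\Lambda:=\sum_U\psi(U)^2e^{|\nu(U)|}\le\sum_{j\ge0}\Bigl(\|\phi\|_2^2\sum_{k\ne0}(e\lambda^2)^{|k|}\Bigr)^j<\infty .
\]

Consider the Markov chain that starts at $H$ and follows the edge from $U$ to $Us$ with probability $\psi(Us)/(\rho_0|S|\psi(U))$. It is reversible with respect to $\psi^2$, and $\psi(H)=1$. So at any time it is at $U$ with probability at most $\psi(U)^2$. By the Cauchy--Schwarz inequality, it is at $H$ at time $2n$ with probability at least $1/\Lambda$. Let $r=\lceil\log(4n\Lambda^2)\rceil$. The probability that $|\nu|$ exceeds $r$ by time $2n$ is at most $2n\Lambda e^{-r}\le1/(2\Lambda)$.

The probability of a closed path of length $2n$ under the original walk is $\rho_0^{2n}$ times its probability under this chain. Hence, with probability at least $\rho_0^{2n}/(2\Lambda)$, the walk on $G$ keeps $|\nu|\le r$ and lies in $H$ at time $2n$. Its endpoint is then one of at most $2^{2r+1}(4n+1)^d=O(n^{d+2})$ elements. Each of them has probability at most $p_{2n}$, again by the Cauchy--Schwarz inequality.
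\end{proof}

A $D$-finite series carries more information than \eqref{eq:poly}, since it has only finitely many singularities. We have not been able to exploit this.

\begin{question}
If $G$ has a $D$-finite cogrowth series, must $\Rad(G)$ be finitely generated and virtually abelian?
\end{question}

An affirmative answer would include the classification of the virtually nilpotent groups with a $D$-finite cogrowth series. That problem was raised in \cite{BM} and studied in \cite{PS,Bod}, and our results do not address it. The conditions of Theorem \ref{thm:main} are also not sufficient for $D$-finiteness, as the products of free groups in \cite{GP} show.

Finally, the exponent $1/5$ comes from balancing the number of boundary points against the number of samples in Proposition \ref{prop:pin}, and we have no reason to think that it is optimal.

\begin{question}
What is the supremum of the exponents that can replace $1/5$ in Theorem \ref{thm:gap}?
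\end{question}

\begin{thebibliography}{99}

\bibitem{AGV} M.~Ab\'ert, Y.~Glasner and B.~Vir\'ag, Kesten's theorem for invariant random subgroups, \emph{Duke Math. J.} 163 (2014), 465--488.

\bibitem{AER} M.~Aggarwal, M.~Elder and A.~Rechnitzer, On groups with D-finite cogrowth series, arXiv:2605.12793.

\bibitem{AGKP} N.~Alam, J.~Gondek, M.~Kalantar and R.~Pham, Growth conditions for topological freeness, arXiv:2602.15009.

\bibitem{ACW} T.~Amrutam, E.~Chen and M.~Wasilewski, Spectral gap, rapid decay, and selflessness, arXiv:2612.23190.

\bibitem{BGK} C.~Barnett, J.~Gondek and M.~Kalantar, Groups with rapid decay and trivial amenable radical are $C^*$-simple, arXiv:2610.08891.

\bibitem{Bass} H.~Bass, The degree of polynomial growth of finitely generated nilpotent groups, \emph{Proc. London Math. Soc.} 25 (1972), 603--614.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

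\bibitem{BM} J.~Bell and M.~Mishna, On the complexity of the cogrowth sequence, \emph{J. Comb. Algebra} 4 (2020), 73--85; numbering as in arXiv:1805.08118.

\bibitem{Bis} A.~Bishop, On groups whose cogrowth series is the diagonal of a rational series, \emph{Internat. J. Algebra Comput.} (2024), arXiv:2301.07589.

\bibitem{Bod} C.~Bodart, A virtually nilpotent group whose Green series is not D-finite, arXiv:2409.13395.

\bibitem{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, $C^*$-simplicity and the unique trace property for discrete groups, \emph{Publ. Math. IH\'ES} 126 (2017), 35--71.

\bibitem{Car} D.~I.~Cartwright, Some examples of random walks on free products of discrete groups, \emph{Ann. Mat. Pura Appl.} 151 (1988), 1--15.

\bibitem{CPS} I.~Chatterji, C.~Pittet and L.~Saloff-Coste, Connected Lie groups and property RD, \emph{Duke Math. J.} 137 (2007), 511--536.

\bibitem{CS} T.~Coulhon and L.~Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} 9 (1993), 293--314.

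\bibitem{Dav} E.~B.~Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{DW} L.~van den Dries and A.~J.~Wilkie, Gromov's theorem on groups of polynomial growth and elementary logic, \emph{J. Algebra} 89 (1984), 349--374.

\bibitem{ERJW} M.~Elder, A.~Rechnitzer, E.~J.~Janse van Rensburg and T.~Wong, The cogrowth series for $BS(N,N)$ is D-finite, \emph{Internat. J. Algebra Comput.} 24 (2014), 171--187.

\bibitem{Fra} M.~Fraczyk, Kesten's theorem for uniformly recurrent subgroups, arXiv:1801.09132.

\bibitem{Fur} A.~Furman, On minimal strongly proximal actions of locally compact groups, \emph{Israel J. Math.} 136 (2003), 173--187.

\bibitem{GP} S.~Garrabrant and I.~Pak, Words in linear groups, random walks, automata and P-recursiveness, \emph{J. Comb. Algebra} 1 (2017), 127--144.

\bibitem{KK} M.~Kalantar and M.~Kennedy, Boundaries of reduced $C^*$-algebras of discrete groups, \emph{J. Reine Angew. Math.} 727 (2017), 247--267.

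\bibitem{Ken} M.~Kennedy, An intrinsic characterization of $C^*$-simplicity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 1105--1119.

\bibitem{Kes} H.~Kesten, Symmetric random walks on groups, \emph{Trans. Amer. Math. Soc.} 92 (1959), 336--354; Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem{Kou} D.~Kouksov, On rationality of the cogrowth series, \emph{Proc. Amer. Math. Soc.} 126 (1998), 2845--2847.

\bibitem{LB} A.~Le Boudec, $C^*$-simplicity and the amenable radical, \emph{Invent. Math.} 209 (2017), 159--174.

\bibitem{Mon} A.~Montanari, Estimating random variables from random sparse observations, \emph{European Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{MS} D.~E.~Muller and P.~E.~Schupp, Groups, the theory of ends, and context-free languages, \emph{J. Comput. System Sci.} 26 (1983), 295--310.

\bibitem{PS} I.~Pak and D.~Soukup, Algebraic and arithmetic properties of the cogrowth sequence of nilpotent groups, arXiv:2210.09419.

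\bibitem{RT} P.~Raghavendra and N.~Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. SODA} (2012), 373--387.

\bibitem{Rob} D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, second edition, Springer, 1996.

\end{thebibliography}

\end{document}
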